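\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Scattering and breathers in Born-Infeld electrodynamics]{Large data scattering and a sharp threshold for breathers in three-dimensional Born-Infeld electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q60, 35B40; Secondary 35L65, 35D30}
\keywords{Born-Infeld equations, scattering, decay estimates, Virial, breathers, convex integration}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\En}{\mathcal E}
\newcommand{\ee}{\mathbf e}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
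\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\begin{abstract}
We consider large finite-energy solutions of the source-free Born-Infeld equations in $1+3$ dimensions. Their long time behavior is governed by the proper energy density $\rho$, measured in Born's units. We prove that a global solution bounded in $H^s$, $s>\frac52$, scatters to a free Maxwell field if and only if $\rho\le\rho_0<1$ for large times. No smallness, symmetry or spatial weight is required. Under the same bound on $\rho$, bounded weak solutions which conserve energy and momentum decay in every cone $|x|<vt$, $v<1$. In this second class the value $1$ is optimal: nonzero time-periodic solutions with $\rho\le\rho_0$ exist if and only if $\rho_0>1$, and they can be taken with compact support in space. The proofs rest on a Lorentz invariant Virial estimate and on convex integration.
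\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}
In units where the speed of light and Born's field strength are equal to one, the electrodynamics of Born and Infeld \cite{BI} is the system
\begin{equation}\label{BI}
\partial_tD=\curl H,\qquad \partial_tB=-\curl E,\qquad \dv D=\dv B=0,\qquad (t,x)\in\R^{1+3},
\end{equation}
where
\[
E=\frac{D+B\times P}{h},\quad H=\frac{B-D\times P}{h},\quad P=D\times B,\quad h=\big(1+|D|^2+|B|^2+|P|^2\big)^{1/2}.
\]
We write $Z:=D+iB$. The system is Lorentz covariant and invariant under the duality $Z\mapsto iZ$. Its linearization at zero is Maxwell's system, whose flow we denote by $U(t)=e^{-it\curl}$. Classical solutions conserve energy and momentum (see Brenier \cite{Bre}):
\begin{equation}\label{CL}
\begin{gathered}
\partial_te+\dv P=0,\qquad \partial_tP+\dv\sigma=0,\\
e:=h-1,\qquad \sigma:=\frac1h\big(P\otimes P-D\otimes D-B\otimes B+e\,\mathrm{Id}\big).
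\end{gathered}
\end{equation}
We say that $Z\in L^\infty_{t,x}\cap L^\infty_tL^2_x$ is a \emph{conservative solution} if \eqref{BI} and \eqref{CL} hold in the sense of distributions. Its energy $\En=\int e\,dx$ is then finite and constant.

The trace $\Theta:=e-\tr\sigma$ of the energy-momentum tensor is a nonnegative Lorentz scalar. We define the \emph{proper energy density} $\rho\ge0$ by
\begin{equation}\label{rho}
\frac{2\rho^2}{1+\rho}=\Theta=\frac{2(e^2-|P|^2)}{1+e};
\end{equation}
see Lemma \ref{alg} for the second equality. Thus $\rho\le e$, with equality exactly when $P=0$. A bound on $\rho$ does not limit the amplitude: null fields ($|D|=|B|$, $D\cdot B=0$) of any size have $\rho=0$.

\medskip

Plane waves of \eqref{BI} lead to the scalar Born-Infeld equation in $1+1$ dimensions. For that equation, Alejo and Mu\~noz \cite{AM} proved that solutions whose fields stay small in $H^s(\R)$, $s>\frac12$, decay in the region $|x|\lesssim t/\log^2t$. In particular there are no small breathers. Their tool is a Virial identity in the spirit of \cite{KMM}, and they raised the question of higher dimensions. For the full system \eqref{BI}, Speck \cite{Speck} proved global existence and decay for data which are small in a weighted Sobolev space; see also \cite{Chae}, and \cite{Brendle,Lindblad} for the scalar equation.

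Much less is known for large fields in three dimensions. A basic question is whether the nonlinearity can hold a source-free field together. Yang \cite{Yang} and Kiessling \cite{Kie} showed that there is no nonzero stationary solution of finite energy, and hence no soliton moving slower than light. The possibility of breathers is explicitly left open in \cite[Section 4]{Kie}. For Yang-Mills fields they are excluded by the theorems of Coleman \cite{Col} and Glassey-Strauss \cite{GS}, which use that the energy-momentum tensor is traceless. For \eqref{BI} the trace has the focusing sign.

\subsection{Main results}
Our first result characterizes scattering, with no restriction on the size of the solution.

\begin{thm}\label{TH1}
Let $s>\frac52$, and let $Z\in C([0,\infty);H^s(\R^3))$ be a solution of \eqref{BI} such that
\begin{equation}\label{Stab}
\sup_{t\ge0}\|Z(t)\|_{H^s}<\infty.
\end{equation}
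The following are equivalent.
\begin{enumerate}
\item[(i)] There are $\rho_0<1$ and arbitrarily long time intervals $J$ such that $\rho\le\rho_0$ on $J\times\R^3$.
\item[(ii)] There is a divergence-free $Z_+\in H^s$ such that, for all $s'<s$,
\[
\lim_{t\to+\infty}\|Z(t)-U(t)Z_+\|_{H^{s'}}=0.
\]
\end{enumerate}
In that case, for any function $d(t)\to+\infty$,
\begin{equation}\label{AS}
\lim_{t\to+\infty}\Big(\|Z(t)\|_{L^\infty(\R^3)}+\|Z(t)\|_{L^2(|x|<t-d(t))}\Big)=0.
\end{equation}
\end{thm}

In particular, under \eqref{Stab} the number $\limsup_{t\to\infty}\|\rho(t)\|_{L^\infty}$ is either $0$ or at least $1$. Hypothesis \eqref{Stab} is an a priori bound as in \cite{AM}, with smallness removed. Bounds of this kind are also customary for supercritical semilinear waves \cite{KM}. For decay inside the light cone, no regularity is needed.

\begin{thm}\label{TH2}
Let $Z$ be a conservative solution on $(0,\infty)\times\R^3$.
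\begin{enumerate}
\item[(a)] If $\rho\le\rho_0<1$ a.e., then for every $v<1$,
\[
\operatorname*{ess\,lim}_{t\to+\infty}\int_{|x|<vt}e(t,x)\,dx=0.
\]
\item[(b)] If $\rho\le1$ a.e.\ and $Z$ is periodic in time, then $Z=0$.
\end{enumerate}
\end{thm}

The constant $1$ in Theorem \ref{TH2} is sharp. Immediately above it there are breathers of any shape and any period.

\begin{thm}\label{TH3}
Let $\delta>0$, $T>0$, and let $\Omega\subset\R^3$ be bounded, open and nonempty. There is a conservative solution $Z$ on $\R^{1+3}$, $T$-periodic in time, such that
\[
Z=0\ \text{ a.e.\ outside }\R\times\Omega,\qquad |e-1|+|\rho-1|<\delta\ \text{ a.e.\ in }\R\times\Omega.
\]
\end{thm}

We stress that these breathers are bounded weak solutions. We do not know whether smooth breathers exist above the threshold.

The origin of the threshold is simple. A purely electric field has tension $e$ along the field lines and pressure $e/(1+e)$ across them. The total pressure is therefore $\tr\sigma=e(1-e)/(1+e)$, which changes sign at $e=1$. The Virial identity for a transverse plane wave only involves the pressure across the field lines, so no such change of sign occurs in \cite{AM}.

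\medskip

The Virial estimate behind Theorems \ref{TH1} and \ref{TH2} uses a multiplier normal to the hyperboloids $t^2-|x|^2=\mathrm{const}$. To pass from it to scattering we follow the strategy of Morawetz and Strauss \cite{MS}, together with Nakanishi's idea \cite{Nak} of counting concentration points by causality. Two further difficulties appear: the linear decay rate $t^{-1}$ is not integrable, and the equation loses derivatives. We overcome them by observing that the nonlinearity is controlled by the energy flux through light cones.

Theorem \ref{TH3} is proved by convex integration \cite{Nash,MSv,DS}. M\"uller and Palombaro \cite{MP} applied this method to the constraint equations in \eqref{BI}, at a fixed time. Here we must solve the evolution equations together with \eqref{CL}. We use nonlinear potentials, as in \cite{FLS}. The main new point is a manifold of codimension six, made of Born-Infeld fields for perturbed metrics, which is ruled by wave directions and curves towards all its normal directions. The basic pattern is a square version of the Born-Infeld standing waves (see \cite{MPP}), whose total pressure vanishes when $e=1$.

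\subsection{Organization of this paper}
Section \ref{2} contains the Virial estimate and the proof of Theorem \ref{TH2}. Theorem \ref{TH1} is proved in Section \ref{3}. Section \ref{4}, which can be read independently, is devoted to Theorem \ref{TH3}.

\section{Integration of the dynamics}\label{2}

\subsection{Pointwise identities}
Let $\eta=\diag(1,-1,-1,-1)$, and let $S$ be the symmetric tensor with $S^{00}=e$, $S^{0j}=P_j$, $S^{jk}=\sigma_{jk}$. Then \eqref{CL} reads $\partial_\mu S^{\mu\nu}=0$, and $\Theta=\eta_{\mu\nu}S^{\mu\nu}$. With $N:=E+iH-Z$, the evolution equations in \eqref{BI} become
\begin{equation}\label{eqZ}
\partial_tZ=-i\curl(Z+N).
\end{equation}
For $\rho_0\in(0,1)$ we set $\kappa:=(1-\rho_0)/(1+\rho_0)\in(0,1)$.

\begin{lem}\label{alg}
We have $|P|\le e\le\frac12|Z|^2$, $\sigma\le e\,\mathrm{Id}$, and
\begin{equation}\label{ThN}
\Theta=\frac{2(e^2-|P|^2)}h\le4(e-|P|),\qquad |N|^2\le\frac12\Theta|Z|^2\le(e-|P|)|Z|^4.
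\end{equation}
Moreover, if $\rho\le\rho_0$, then for every unit timelike covector $n$,
\begin{equation}\label{coer}
\Theta\le(1-\kappa)S(n,n).
\end{equation}
\end{lem}

\begin{proof}
From $2|P|\le|Z|^2$ we get $(1+|P|)^2\le h^2\le(1+\frac12|Z|^2)^2$. Hence $|P|\le e\le\frac12|Z|^2$, and $\sigma\le h^{-1}(e^2+e)\mathrm{Id}=e\,\mathrm{Id}$. The formula for $\Theta$ follows from $|Z|^2=2e+e^2-|P|^2$, and it gives $\Theta\le4eh^{-1}(e-|P|)$. Next,
\[
\begin{aligned}
h^2|N|^2&=|B\times P-eD|^2+|D\times P+eB|^2\\
&=|Z|^2(e^2+|P|^2)-4e|P|^2=(e^2-|P|^2)(|Z|^2+2|P|^2).
\end{aligned}
\]
Since $2|P|^2\le e|Z|^2$, we obtain \eqref{ThN}. Finally, $S(n,n)$ is the energy density in another Lorentz frame, and $\rho$ is invariant. Therefore $\rho\le S(n,n)$, and $\Theta=\frac{2\rho}{1+\rho}\,\rho\le(1-\kappa)S(n,n)$.
\end{proof}

\subsection{Energy flux}
In the rest of this section $Z$ is a conservative solution for $t>0$, and $\chi(u):=\min(\max(u,0),1)$. Testing \eqref{CL} against Lipschitz weights shows that the functionals below agree a.e.\ with locally Lipschitz functions of $t$. We always use these representatives.

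\begin{lem}\label{flux}
If $f:\R^3\to\R$ is $1$-Lipschitz and $\ell>0$, then
\[
\iint_{t>0,\ f(x)<t<f(x)+\ell}(e-|P|)\,dx\,dt\le\ell\,\En.
\]
\end{lem}

\begin{proof}
The function $\int\chi((t-f)/\ell)\,e\,dx$ takes values in $[0,\En]$. Its derivative is $\ell^{-1}\int_{f<t<f+\ell}(e-P\cdot\nabla f)\,dx$.
\end{proof}

In particular, $\mathcal M(t):=\int\chi(t-|x|)\,e\,dx$ is nondecreasing and bounded by $\En$.

\subsection{Virial estimate}
For $|x|\le t$, $0<\delta<1$ and $0\le\beta\le\kappa$, let $\tau:=(t^2-|x|^2)^{1/2}$, $w:=\max(\tau,\delta t)$, and
\[
\mathcal I(t):=\int\chi(t-|x|)\,w^{\beta-1}\,(te-x\cdot P)\,dx\ \ge0.
\]

\begin{lem}[Virial estimate]\label{virial}
If $\rho\le\rho_0<1$ on $[1,T]\times\R^3$, then
\begin{equation}\label{dI}
\begin{aligned}
&\mathcal I(T)+(\kappa-\beta)\int_1^Tt^{\beta-1}\int_{|x|<t-1}\Theta\,dx\,dt\\
&\qquad\le2\delta^{\beta-1}\Big(\En+8\delta^2\En\sum_{1\le2^k\le T}2^{k\beta}+\int_1^Tt^\beta\mathcal M'(t)\,dt\Big).
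\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The current $Y=(te-x\cdot P,\ tP-\sigma x)$ satisfies $\partial_\mu Y^\mu=\Theta$. In the region $\tau>\delta t$ we apply \eqref{coer} with $n=d\tau$:
\[
\partial_\mu(w^{\beta-1}Y^\mu)=\tau^{\beta-1}\big(\Theta-(1-\beta)S(n,n)\big)\le-(\kappa-\beta)\tau^{\beta-1}S(n,n)\le-(\kappa-\beta)t^{\beta-1}\Theta.
\]
In the region $\tau<\delta t$ we have $t-|x|<\delta^2t$. There $\partial_\mu(w^{\beta-1}Y^\mu)\le(\delta t)^{\beta-1}\Theta$, because $Y^0\ge0$. As for the cut-off, with $r=|x|$ and $\omega=x/r$,
\[
Y^\mu\partial_\mu(t-r)=te-(t+r)P\cdot\omega+r\sigma(\omega,\omega)\le2t(e-P\cdot\omega).
\]
Altogether,
\[
\mathcal I'(t)+(\kappa-\beta)t^{\beta-1}\int\chi(t-|x|)\Theta\le2\delta^{\beta-1}\Big(t^{\beta-1}\int_{0<t-|x|<\delta^2t}\Theta+t^\beta\mathcal M'(t)\Big).
\]
By \eqref{ThN} and Lemma \ref{flux}, the integral of the first term in the parentheses over $2^k\le t\le2^{k+1}$ is at most $8\delta^22^{k\beta}\En$. Since $\mathcal I(1)\le2\delta^{\beta-1}\En$, estimate \eqref{dI} follows.
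\end{proof}

The choice $\beta=0$, $\delta^{-2}=1+\log_2T$ gives, for $T>1$,
\begin{equation}\label{Mor}
\int_1^T\frac1t\int_{|x|<t-1}\Theta\,dx\,dt\le\frac{20\,\En}{\kappa}\,(1+\log_2T)^{1/2}.
\end{equation}
The trivial bound would be of order $\log T$. By translation, \eqref{Mor} holds for any forward cone with vertex in $\{t\ge0\}$.

\subsection{Proof of Theorem \ref{TH2}}
(a) We take $\beta=\kappa$. For a.e.\ $T\ge(1-v)^{-1}$ we have $\mathcal I(T)\ge(1-v)T^\kappa\int_{|x|<vT}e(T)$. Since $\mathcal M'$ is nonnegative and integrable, $\int_1^Tt^\kappa\mathcal M'=o(T^\kappa)$. Dividing \eqref{dI} by $T^\kappa$, we find
\[
\operatorname*{ess\,limsup}_{T\to\infty}\int_{|x|<vT}e(T)\le\frac{C_\kappa\,\delta^{1+\kappa}\En}{1-v}.
\]
It remains to let $\delta\to0$.

(b) The average $\bar\sigma$ of $\sigma$ over a period is integrable and divergence-free. Testing against $x$ times a large cut-off gives $\int\tr\bar\sigma=0$. On the other hand,
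\[
\tr\sigma=e-\Theta=(e-\rho)+\frac{\rho(1-\rho)}{1+\rho},
\]
and both terms are nonnegative. So $P=0$ and $e\in\{0,1\}$ a.e., and in both cases $E+iH=Z/2$. Thus $\partial_tZ=-\frac i2\curl Z$ and $\dv Z=0$. By periodicity, the spatial Fourier transform of $Z$ is carried by countably many spheres. Since it belongs to $L^2$, it vanishes. \qed

\subsection{Long intervals of weak interaction}
We close this section with the consequence of \eqref{Mor} that is needed for scattering.

\begin{lem}\label{quiet}
Let $Z$ be as in Theorem \ref{TH1} and assume {\rm(i)}. For all $\ve>0$ and $L\ge1$ there are arbitrarily large $T$ such that $\Theta\le\ve$ on $[T-L,T]\times\R^3$.
\end{lem}

\begin{proof}
Suppose not. By (i), for each $n$ there is an interval $[t_0,t_0+(2n+2)L]$ on which $\rho\le\rho_0$, with $t_0$ as large as we wish. We then find points $(t_j,x_j)$, $1\le j\le n$, with
\[
t_0+2jL\le t_j\le t_0+(2j+1)L,\qquad\Theta(t_j,x_j)>\ve.
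\]
Constants below do not depend on $n$. By \eqref{Stab} and \eqref{eqZ}, $\Theta$ is Lipschitz in $(t,x)$. Hence $\Theta>\ve/2$ on the disjoint cylinders $Q_j=\{|t-t_j|<r,\ |x-x_j|<r\}$, for some fixed $r\le\frac12$.

We order the points causally: $i\preceq j$ if $|x_j-x_i|\le t_j-t_i$. If $\mathcal A$ is an antichain, the $1$-Lipschitz function $f(x)=\min_{j\in\mathcal A}(t_j+|x-x_j|)$ satisfies $f(x_j)=t_j$ for $j\in\mathcal A$. The corresponding cylinders lie in $\{|t-f(x)|<1\}$. By \eqref{ThN} and Lemma \ref{flux}, the size of $\mathcal A$ is bounded. Dilworth's theorem \cite{Dil} states that a finite ordered set whose antichains have at most $n_0$ elements is a union of $n_0$ chains. So there is a chain $(s_i,y_i)_{1\le i\le k}$, with $s_1<\dots<s_k$, such that $k\gtrsim n$. In particular $s_k-s_1\lesssim k$.

We apply \eqref{Mor} to the cone with vertex $(s_i-2,y_i)$, up to time $s_k+1$. The region of integration contains the cylinders around $(s_j,y_j)$ for $j>i$. Summing over $i$, we get
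\[
\sum_{i<j}\frac1{s_j-s_i}\lesssim k(\log k)^{1/2}.
\]
However, for $1\le d\le k/2$ we have $\sum_i(s_{i+d}-s_i)\le d(s_k-s_1)\lesssim dk$. By Cauchy-Schwarz, $\sum_i(s_{i+d}-s_i)^{-1}\gtrsim k/d$. The left side above is therefore $\gtrsim k\log k$, a contradiction for large $n$.
\end{proof}

\section{Proof of Theorem \ref{TH1}}\label{3}

In this section $Z$ satisfies \eqref{Stab}, and constants may depend on that bound. We put $a(t):=\|Z(t)\|_{L^\infty}$. Since $N$ is a smooth function of $Z$ which vanishes to third order at $0$, Moser's inequality gives
\begin{equation}\label{Moser}
\|N(t)\|_{H^s}\lesssim a(t)^2,\qquad\text{while}\qquad\|N(t)\|_{L^1}\lesssim a(t).
\end{equation}
Let $\Delta_\mu$, $\mu=1,2,4,\dots$, be an inhomogeneous Littlewood-Paley decomposition. For divergence-free $f$, the Strichartz estimates for the wave equation \cite{KT} and Bernstein's inequality yield
\begin{equation}\label{Str}
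\|U(t)\Delta_\mu f\|_{L^p_tL^\infty_x}\lesssim_p\mu^{\frac32-\frac1p}\|\Delta_\mu f\|_{L^2},\qquad2<p\le\infty.
\end{equation}
We first show that the energy flux improves the dispersive estimate.

\begin{lem}\label{memory}
Let $\Pi$ be the convolution with a matrix-valued Schwartz function. The kernel $K(t,\cdot)$ of $\Pi U(t)\curl$ satisfies
\begin{equation}\label{ker}
|K(t,x)|\le C_\Pi(1+t)^{-1}\langle t-|x|\rangle^{-4},\qquad t\ge0,
\end{equation}
where $C_\Pi$ is a Schwartz seminorm. For every interval $J\subset[0,t]$ and every $x$,
\begin{equation}\label{mem}
\int_J\big|\Pi U(t-t')\curl N(t')\big|(x)\,dt'\lesssim C_\Pi\Big(\int_J\frac{a(t')^2}{(1+t-t')^2}\,dt'\Big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
On divergence-free fields, $U(t)=\cos(t|\nabla|)-i\curl|\nabla|^{-1}\sin(t|\nabla|)$. So the entries of $K$ solve the wave equation with Schwartz data, and \eqref{ker} follows from Kirchhoff's formula. Lemma \ref{flux}, applied with $f(y)=t-|x-y|+j$, $j\in\mathbb Z$, gives
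\[
\iint_{t'>0}\langle t-t'-|x-y|\rangle^{-8}(e-|P|)(t',y)\,dy\,dt'\lesssim\En.
\]
Now \eqref{mem} follows from Cauchy-Schwarz, since $|N|\le(e-|P|)^{1/2}|Z|^2$ and $\|Z(t')\|_{L^4}^4\lesssim a(t')^2$.
\end{proof}

\begin{lem}\label{small}
Assume {\rm(i)}. For every $p\in(2,\infty)$,
\[
\liminf_{T\to\infty}\|U(t-T)Z(T)\|_{L^p_t([T,\infty);L^\infty_x)}=0.
\]
\end{lem}

\begin{proof}
By \eqref{Str} these norms are bounded in $T$, for every exponent larger than $2$. By interpolation it suffices to treat $p=\infty$. Let $\Pi=\sum_{\mu\le\mu_0}\Delta_\mu$. The frequencies above $\mu_0$ contribute $O(\mu_0^{3/2-s})$. For $t\ge T$,
\[
\Pi U(t-T)Z(T)=\Pi U(t)Z(0)-i\int_0^T\Pi U(t-t')\curl N(t')\,dt'.
\]
The first term tends to zero in $L^\infty_x$ as $t\to\infty$, by dispersion and density. Take $T$ as in Lemma \ref{quiet}. By \eqref{mem}, the times $t'\le t-L$ contribute $O(C_\Pi L^{-1/2})$. The other times lie in $[T-L,T]$, where $|N|\lesssim\ve^{1/2}$ by \eqref{ThN}. In view of \eqref{ker}, they contribute $O(C_\Pi L^2\ve^{1/2})$. We conclude by choosing $\mu_0$, $L$, $\ve$ and $T$, in this order.
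\end{proof}

\begin{lem}\label{Lp}
Assume {\rm(i)}. Then $a\in L^p(0,\infty)$ for some $p\in(2,\frac{12}5)$.
\end{lem}

\begin{proof}
Fix $\nu\ge0$ with $C_{\Delta_\mu}\lesssim\mu^\nu$, and $p\in(2,\frac{12}5)$ with $(2\nu+2)(1-\frac2p)\le\frac1p$. Let $X=\|a\|_{L^p(T,T')}$. All times below are restricted to $[T,T']$. We estimate each dyadic piece of the integral in
\[
Z(t)=U(t-T)Z(T)-i\int_T^tU(t-t')\curl N(t')\,dt'.
\]
Given $\mu$, let $L=L_0\mu^{2\nu+2}$ with $L_0\ge1$, and let $I_j=[T+jL,T+(j+1)L]$. For $t\in I_j$, we split the integral into a near part, where $t'\in I_{j-1}\cup I_j$, and a far part.

In the far part $t-t'\ge L$. By \eqref{mem} and Young's inequality in $L^{p/2}$, its norm in $L^p_tL^\infty_x$ is
\[
\lesssim\mu^\nu L^{-1/2}X=L_0^{-1/2}\mu^{-1}X.
\]
By \eqref{Str} and \eqref{Moser}, the norm of the near part in $L^p(I_j;L^\infty)$ is
\[
\lesssim\mu^{\frac52-\frac1p-s}\int_{I_{j-1}\cup I_j}a^2\lesssim\mu^{\frac52-\frac1p-s}L^{1-\frac2p}\|a\|^2_{L^p(I_{j-1}\cup I_j)}\le L_0\,\mu^{\frac52-s}\|a\|^2_{L^p(I_{j-1}\cup I_j)}.
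\]
Taking the $\ell^p$ norm in $j$ and summing over $\mu$, we arrive at
\[
X\le\|U(t-T)Z(T)\|_{L^p_t([T,\infty);L^\infty_x)}+CL_0^{-1/2}X+CL_0X^2,
\]
with $C$ independent of $T,T',L_0$. We fix $L_0$ so that $CL_0^{-1/2}\le\frac12$, and then use Lemma \ref{small} to make the first term sufficiently small. Continuity in $T'$ gives a uniform bound on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
Assume (i). Let $\Pi=\sum_{\mu\le\mu_0}\Delta_\mu$, and allow constants to depend on $\mu_0$. For $0\le t'\le t$, set
\[
c(t,t'):=\big|\big\langle\Pi\curl N(t),\ \Pi U(t-t')\curl N(t')\big\rangle_{L^2}\big|.
\]
By Duhamel's formula,
\[
\big\|\Pi\big(U(-T')Z(T')-U(-T)Z(T)\big)\big\|_{L^2}^2\le2\iint_{T<t'<t<T'}c(t,t')\,dt'\,dt.
\]
We claim that $c$ is integrable. For dyadic $L\ge1$, the set $\{t'\le t:\ L\le1+t-t'<2L\}$ is covered by squares $J\times J$, where the intervals $J$ have length $4L$ and bounded overlap. Let $b_J=\int_Ja^2$, and consider the integral of $c$ over the part of this set lying in $J\times J$. It is $\lesssim b_J^2$ by the first bound in \eqref{Moser}. By the second bound and \eqref{mem}, applied to $\curl\Pi^*\Pi$, it is also $\lesssim L^{-1}b_J^{1/2}\int_Ja\lesssim L^{-1/2}b_J$. Taking the geometric mean,
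\[
\iint c\lesssim\sum_LL^{-\frac14}\sum_Jb_J^{3/2}\lesssim\sum_LL^{-\frac14+\frac32(1-\frac2p)}\sum_J\|a\|_{L^p(J)}^3\lesssim\|a\|_{L^p}^3,
\]
since $p<\frac{12}5$. This proves the claim.

Hence $\Pi U(-t)Z(t)$ converges in $L^2$ for every $\mu_0$. Together with \eqref{Stab}, this gives (ii).

Conversely, assume (ii). Free waves with data in $H^s$ satisfy \eqref{AS}, by Huygens' principle, dispersion, and the density of curls of test fields. So does $Z$. Since $\rho\le\frac12|Z|^2$, condition (i) follows.
\end{proof}

\section{Proof of Theorem \ref{TH3}}\label{4}

\subsection{A differential inclusion}
To $Z$ we associate the tensor $M=\eta+S$ and the two-forms
\[
F=\sum\big(E_i\,dx^i\wedge dt+B_i\,dx^j\wedge dx^k\big),\qquad G=\sum\big(-H_i\,dx^i\wedge dt+D_i\,dx^j\wedge dx^k\big),
\]
where the sums run over cyclic permutations of $(1,2,3)$. Equations \eqref{BI} and \eqref{CL} say that $dF=dG=0$ and $\partial_\mu M^{\mu\nu}=0$.

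A \emph{state} is a pair $V=(A,M)$, where $A=(\al^0,\al^1,\al^2,\al^3)$ consists of four covectors on $\R^4$ and $M$ is a symmetric contravariant two-tensor. It is a \emph{Born-Infeld state} if $(\al^0\wedge\al^1,\al^2\wedge\al^3,M)$ is the triple $(F,G,M)$ of some $Z\in\mathbb C^3$. A \emph{field} is a bounded map on $\R^4$ of the form $(d\phi,M)$, with $\phi:\R^4\to\R^4$ Lipschitz and $\partial_\mu M^{\mu\nu}=0$. The forms $d\phi^0\wedge d\phi^1$ and $d\phi^2\wedge d\phi^3$ are closed. Therefore a field whose values are a.e.\ Born-Infeld states solves \eqref{BI} and \eqref{CL}.

Let $\mathcal O\subset\R^4$ be bounded and open. A field has \emph{boundary value} $(A_0,M_0)$ on $\mathcal O$ if $\phi$ is the linear map $A_0$ outside $\mathcal O$, and $M=M_0$ a.e.\ there. It is \emph{piecewise constant} if it is constant on each of countably many disjoint open sets which cover $\mathcal O$ up to a null set. On these sets the constants may be replaced by uniformly bounded fields with the same boundary values, and the result is again a field.

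For a covector $\xi\ne0$, the wave directions are
\[
\Lambda_\xi:=\{(w\otimes\xi,M'):\ w\in\R^4,\ M'\xi=0\},\qquad\Lambda:=\bigcup_{\xi\neq0}\Lambda_\xi.
\]
A \emph{tree} is a finite binary tree of states in which each node other than a leaf lies on the segment joining its two children, and the difference of the children belongs to $\Lambda$. A translate of a tree is a tree. The next lemma is standard in nature, see \cite{MSv,Kir}.

\begin{lem}\label{lam}
Let $V$ be the root of a tree whose leaves lie in an open set $\mathcal U$. For every $\mathcal O$ there is a piecewise constant field with boundary value $V$, whose values on $\mathcal O$ lie in $\mathcal U$.
\end{lem}

\begin{proof}
By induction and translation, it suffices to take $V=\la V_++(1-\la)V_-$, with $V_+-V_-=(w\otimes\xi,M')\in\Lambda_\xi$, and to obtain values within a given $\ve$ of $\{V_+,V_-\}$. Pick a vector $\zeta$ with $\xi(\zeta)=1$, and let
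\[
C^{\mu\al\nu\beta}=M'^{\mu\nu}\zeta^\al\zeta^\beta+M'^{\al\beta}\zeta^\mu\zeta^\nu-M'^{\mu\beta}\zeta^\al\zeta^\nu-M'^{\al\nu}\zeta^\mu\zeta^\beta.
\]
This tensor is antisymmetric in $(\mu,\al)$ and symmetric under the exchange of $(\mu,\al)$ with $(\nu,\beta)$. So for a scalar function $\Phi$ with bounded Hessian,
\[
\mathcal L(\nabla^2\Phi):=\big(w\otimes d(\zeta^\al\partial_\al\Phi),\ C^{\mu\al\nu\beta}\partial_\al\partial_\beta\Phi\big)
\]
is a field. Moreover $\mathcal L(\xi\otimes\xi)=V_+-V_-$. Take $\Phi(y)=n^{-2}\psi(y)f(n\,\xi\cdot y)$. Here $\psi\in C_c^\infty(\mathcal O;[0,1])$ equals $1$ on most of $\mathcal O$, and $f$ is smooth and periodic, with $f''\in[-\la,1-\la]$ equal to an endpoint on most of its period. For large $n$, the values of $V+\mathcal L(\nabla^2\Phi)$ are within $\ve/4$ of the segment $[V_-,V_+]$. On at least half of $\mathcal O$, they are within $\ve/4$ of its endpoints.

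Next we make $\Phi$ piecewise quadratic. Cover half of the measure of $\mathcal O$ by finitely many small disjoint closed balls. In each of them, use a cut-off to replace $\Phi$ by its second order Taylor polynomial on the concentric ball of half the radius. The change in $\nabla^2\Phi$ tends to zero with the radii. Repeating this on the remaining open set, with summable errors, we get a piecewise constant field which differs from the previous one by less than $\ve/4$.

Finally, a value which is not within $\ve/2$ of an endpoint lies on a translate of the segment by less than $\ve/2$. On the corresponding pieces we start again with $\ve/2$ in place of $\ve$, and so on. The measure of the remaining pieces is at least halved at each step.
\end{proof}

\subsection{The relaxed manifold}
We work near the electric Born-Infeld state with $e=\rho=1$,
\[
V_*=\Big(\big(-\tfrac{\sqrt3}2\,dt,\ dx^1,\ dx^2,\ \sqrt3\,dx^3\big),\ \diag\big(2,-2,-\tfrac12,-\tfrac12\big)\Big).
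\]
For a state with $J:=|\det A|\ne0$, put $m^{ij}=M(\al^i,\al^j)$. Let $M_F$, $M_G$ and $M_{FG}$ be the blocks of $(m^{ij})$ with indices in $\{0,1\}^2$, $\{2,3\}^2$ and $\{0,1\}\times\{2,3\}$. Products of two vectors or of two covectors are always symmetrized, and a colon denotes full contraction. With $\adj$ the adjugate, we define a metric and its defect by
\begin{equation}\label{g}
g:=\frac1J\Big(\sum_{i,j\in\{2,3\}}(\adj M_G)_{ij}\,\al^i\al^j-\sum_{i,j\in\{0,1\}}(\adj M_F)_{ij}\,\al^i\al^j\Big),\qquad R:=\eta-g.
\end{equation}
Let $\Psi:=(M_{FG},\Psi_1,\Psi_2)\in\R^6$ and $\mathcal N:=\{\Psi=0\}$, where
\[
\Psi_1:=\det M_F+\det M_G+J^2,\qquad\Psi_2:=M:R=M:\eta-\frac2J(\det M_G-\det M_F).
\]
One checks that $V_*\in\mathcal N$ and $R(V_*)=0$. Conversely,
\begin{equation}\label{exact}
V\in\mathcal N\text{ near }V_*\text{ and }R(V)=0\quad\Longrightarrow\quad V\text{ is a Born-Infeld state.}
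\end{equation}
Indeed, the planes spanned by $\al^0,\al^1$ and by $\al^2,\al^3$ are then $\eta$-orthogonal. After a Lorentz transformation close to the identity, $\al^0\wedge\al^1=y\,dx^1\wedge dt$ and $\al^2\wedge\al^3=z\,dx^2\wedge dx^3$, with $y,z>0$. The equations $g=\eta$ and $M_{FG}=0$ give $M=\diag(h,-h,-h^{-1},-h^{-1})$ with $h=z/y$, and $\Psi_1=0$ gives $h^2=1+z^2$. This is the state with $D=(z,0,0)$ and $B=0$.

The group $SL_2\times SL_2$ acts on the pairs $(\al^0,\al^1)$ and $(\al^2,\al^3)$. These \emph{gauge} transformations preserve the two wedge products, $g$, $\Psi_1$, $\Psi_2$ and $\Lambda_\xi$, and they act linearly on $M_{FG}$. Let $V\in\mathcal N$, and decompose $\xi=\xi_F+\xi_G$ along the two planes above. If neither component is null for $M$, there is a unique gauge, depending smoothly on $(V,\xi)$, in which
\begin{equation}\label{gauge}
\al^0=\xi_F,\qquad\al^2=\xi_G,\qquad M=\sum_im_i\,\ee_i^2.
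\end{equation}
Here $(\ee_i)$ is the basis dual to $(\al^i)$. The kernel of $\xi$ is spanned by $\kk:=\ee_0-\ee_2$, $\ee_1$ and $\ee_3$.

\medskip

The following lemma moves nearby states towards $\mathcal N$.

\begin{lem}\label{curv}
The differential $d\Psi(V_*)$ is onto. There is $C$ such that, for every $V$ near $V_*$ and every $\ve>0$, $V$ is the root of a tree whose leaves $V'$ satisfy
\[
|\Psi(V')|<\ve,\qquad|V'-V|\le C|\Psi(V)|^{1/2}.
\]
\end{lem}

\begin{proof}
At $V_*$, take $\xi$ with $m_0>0>m_2$, and use the gauge \eqref{gauge}. Since $g=\eta$, the $\ee_i$ are $\eta$-orthogonal, $\eta(\ee_1,\ee_1)=-m_0/J$ and $\eta(\ee_3,\ee_3)=m_2/J$.

We first check that $d\Psi(V_*)$ maps $\Lambda_\xi$ onto $\R^6$. Keep $A$ fixed. The variations $M'=\kk^2,\ \kk\ee_1,\ \kk\ee_3,\ \ee_1\ee_3$ produce the four entries of $M_{FG}$. The variations $M'=\ee_1^2$ and $M'=\ee_3^2$ leave $M_{FG}$ unchanged. They give $d(\Psi_1,\Psi_2)=m_0(1,1/J)$ and $m_2(1,-1/J)$, which are independent.

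Now let $q=M(\xi,\xi)=m_0+m_2$. For $u,v\in\R$, consider
\[
W=\big((0,u\xi,0,v\xi),\ 2um_2\,\kk\ee_1-2vm_0\,\kk\ee_3\big)\in\Lambda_\xi.
\]
Along $V_*+\theta W$, the quantities $J$, $M:\eta$, $m^{00}$ and $m^{22}$ are constant, and $m^{02}=m^{03}=m^{12}=0$. The other entries are
\[
\begin{gathered}
m^{01}=\theta uq,\qquad m^{23}=\theta vq,\qquad m^{13}=\theta^2uvq,\\
m^{11}=m_1+\theta^2u^2q,\qquad m^{33}=m_3+\theta^2v^2q.
\end{gathered}
\]
Thus $\det M_F$ and $\det M_G$ change by $\theta^2X$ and $\theta^2Y$, where $X=-u^2qm_2$ and $Y=-v^2qm_0$. In the original gauge this means that $\Psi(V_*+\theta W)=\theta^2Q$, with
\[
Q=\Big(uvq\,\big(\al^i(\ee_1)\,\al^j(\ee_3)\big)_{i\le1,\,j\ge2},\ \ X+Y,\ \ \tfrac2J(X-Y)\Big).
\]
By rescaling $\xi_G$ we can give $q$ either sign. Taking $v=0$ or $u=0$, we see that the convex cone generated by the vectors $Q$ contains $\{0\}\times\R^2$. Next take $uv=\pm1$. As $\xi$ varies, $\ee_1$ runs through all spacelike directions of the $(t,x^1)$-plane, and $\ee_3$ through all directions of the $(x^2,x^3)$-plane. So the cone is all of $\R^6$, and it is already generated by finitely many $Q_l$, coming from directions $W_l\in\Lambda_{\xi_l}$.

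By the surjectivity on $\Lambda_{\xi_l}$, each $W_l$ extends to a continuous family $W_l(V)\in\Lambda_{\xi_l}\cap\ker d\Psi(V)$ for $V$ near $V_*$. Then
\[
\Psi(V\pm\theta W_l(V))=\Psi(V)+\theta^2Q_l(V)+O(|\theta|^3),
\]
with $Q_l$ continuous. There is $c>0$ such that for each $V$ near $V_*$, some $l$ satisfies $Q_l(V)\cdot\Psi(V)\le-c|\Psi(V)|$. With $\theta^2=c'|\Psi(V)|$ and $c'$ small, both endpoints satisfy $|\Psi|\le(1-c'')|\Psi(V)|$ for a fixed $c''>0$. We iterate finitely many times. The displacements are bounded by a geometric series.
\end{proof}

We next reduce the defect $R$ while staying in $\mathcal N$. Given a unit vector $\omega\in\R^3$ not parallel to the first axis, let $\xi_\omega(V)$ be the $M$-null covector with spatial part $\omega$ and positive time component. It is smooth in $V$ near $V_*$.

\begin{lem}\label{ruled}
Fix $\omega$. For $V\in\mathcal N$ near $V_*$ there is $W\in\Lambda$, $|W|\lesssim1$, such that for all small $\theta$, uniformly in $V$,
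\[
V+\theta W\in\mathcal N,\qquad R(V+\theta W)=R(V)-\theta^2\xi_\omega(V)^2+O(|\theta|\,|R(V)|).
\]
\end{lem}

\begin{proof}
Let $\xi=\xi_\omega(V)$. Then $\xi_G\ne0$, and in the gauge \eqref{gauge}
\[
M=n(\ee_0^2-\ee_2^2)-a\,\ee_1^2-b\,\ee_3^2,\qquad n,a,b>0,\qquad J^2=n(a-b).
\]
For parameters $u,v,d\in\R$, keep $\al^1,\al^3$ fixed and set
\[
\begin{gathered}
\al^0_\theta=\al^0+\theta u\xi,\qquad\al^2_\theta=\al^2+\theta v\xi,\qquad\la=1+\theta(u+v),\\
b_\theta=b+\theta d,\qquad a_\theta=b_\theta+\la(a-b),\\
M_\theta=n(\ee_0^2-\ee_2^2)+\theta n(v-u)\kk^2-a_\theta\ee_1^2-b_\theta\ee_3^2.
\end{gathered}
\]
This is a line through $V$ with direction in $\Lambda_\xi$. Along it, $J_\theta=\la J$ and $(m^{ij})=\diag(\la n,-a_\theta,-\la n,-b_\theta)$. Hence $M_{FG}=0$ and $\Psi_1=0$. Also, $\Psi_2=M_\theta:\eta-2n(a_\theta+b_\theta)/J$ is affine in $\theta$. Since $\al^0_\theta+\al^2_\theta=\la\xi$, formula \eqref{g} becomes
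\[
Jg_\theta=(a-b)(\al^0_\theta)^2+b_\theta\,\xi(\al^0_\theta-\al^2_\theta)-n\big((\al^1)^2+(\al^3)^2\big).
\]
We choose $u=b$, $v=a$ and $d=-b(a-b)+d'$. Expanding,
\[
J(g_\theta-g)=\theta d'(2\al^0\xi-\xi^2)+\theta^2(a-b)(ab-d')\,\xi^2.
\]
The slope of $\Psi_2=M_\theta:(\eta-g_\theta)$ is therefore $(\partial_\theta M_\theta):R(V)-2nd'/J$. As $\partial_\theta M_\theta$ is affine in $d'$ and $R(V)$ is small, this slope vanishes for some $d'=O(|R(V)|)$. For this choice the line lies in $\mathcal N$. Since $(a-b)(ab-d')/J$ is positive and bounded away from zero, a rescaling of $\theta$ finishes the proof.
\end{proof}

\subsection{The iteration}
A quadratic form vanishing on the null cone of $M$ is a multiple of $M$. Hence the tensors $\xi_\omega(V_*)^2$ span the hyperplane $\{R:M_*:R=0\}$, where $M_*$ is the tensor of $V_*$. We fix finitely many $\omega_j$ for which they already span it. We enlarge this set so that it is invariant under sign changes of the coordinates and under the exchange of the last two. Write $\xi_j=\xi_{\omega_j}$ and
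\[
R_0(V):=\sum_j\xi_j(V)^2,\qquad\text{so that}\qquad R_0(V_*)=\diag(\gamma_0,\gamma_1,\gamma_2,\gamma_2).
\]
For $V$ near $V_*$, the $\xi_j(V)^2$ span $\{R:M:R=0\}$, with uniform bounds. Consider the open sets
\[
\mathcal U_r:=\big\{V:\ |\Psi(V)|<r^3,\quad|R(V)-rR_0(V)|<c_0r,\quad|V-V_*|<\ve_0-C_0\sqrt r\big\}.
\]
We take $\ve_0$ so small that the previous statements apply within distance $2\ve_0$ of $V_*$, and that the Born-Infeld states there satisfy
\begin{equation}\label{close}
|e-1|+|\rho-1|<\delta.
\end{equation}

\begin{lem}\label{iter}
There are $c_0,C_0,r_0>0$ with the following property. If $r<r_0$ and $V\in\mathcal U_r$, then on every $\mathcal O$ there is a field with boundary value $V$ whose values are, a.e.\ on $\mathcal O$, Born-Infeld states within distance $\ve_0$ of $V_*$.
\end{lem}

\begin{proof}
We claim that $V$ is the root of a tree with leaves in $\mathcal U_{r/2}$, at distance $O(\sqrt r)$ from $V$. Since $d\Psi$ is onto, there is $V_0\in\mathcal N$ with $|V-V_0|\lesssim r^3$. The tensor $R(V_0)-rR_0(V_0)$ has size $O(c_0r+r^3)$. It lies in the span of the $\xi_j(V_0)^2$, because $\Psi_2(V_0)=0$. For $c_0$ and $r$ small, we can therefore write
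\[
R(V_0)-\frac r2R_0(V_0)=\sum_j\theta_j^2\,\xi_j(V_0)^2,\qquad0<\theta_j^2<r.
\]
Starting from $V_0$, apply Lemma \ref{ruled} successively for each $j$, with $\theta=\pm\theta_j$. All nodes of the resulting tree lie in $\mathcal N$, at distance $O(\sqrt r)$ from $V_0$, and have $R=O(r)$. Its leaves satisfy
\[
R=\frac r2R_0+O(r^{3/2}).
\]
Translate this tree by $V-V_0$. The new leaves have $|\Psi|\lesssim r^3$. To each of them we attach the tree of Lemma \ref{curv} with $\ve=(r/2)^3$, which moves them by $O(r^{3/2})$. The claim follows by choosing $C_0$ large and then $r_0$ small.

Lemma \ref{lam} now gives, inductively, piecewise constant fields with boundary value $V$ and values in $\mathcal U_{2^{-k}r}$. Consecutive fields differ by $O(2^{-k/2})$ in $L^\infty$. Their limit is a field which satisfies $\Psi=0$ and $R=0$ a.e.\ on $\mathcal O$, and we conclude by \eqref{exact}.
\end{proof}

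\subsection{Standing waves without pressure}
It remains to connect $\mathcal U_r$ to a state that can be placed next to the vacuum.

\begin{lem}\label{seed}
For all small $r$, the set $\mathcal U_r$ contains a state
\begin{equation}\label{Vr}
\big((-y\,dt,\ dx^1,\ dx^2,\ z\,dx^3),\ \diag(\mu_0,-\mu_1,-\mu_2,-\mu_2)\big)\qquad\text{with}\quad\mu_1+2\mu_2=3.
\end{equation}
\end{lem}

\begin{proof}
For $(h,\gamma)$ near $(2,\gamma_0)$, define $\ell_i>0$ by $\ell_0^2=1-r\gamma$, $\ell_1^2=1+r\gamma_1$ and $\ell_2^2=1+r\gamma_2$. Take
\[
y=\frac{\sqrt{h^2-1}}h\,\ell_0\ell_1,\qquad z=\sqrt{h^2-1}\,\ell_2^2,\qquad(\mu_0,\mu_1,\mu_2)=\ell_0\ell_1\ell_2^2\Big(\frac h{\ell_0^2},\frac h{\ell_1^2},\frac1{h\ell_2^2}\Big).
\]
Substitution gives $M_{FG}=0$, $\Psi_1=0$ and $g=\diag(\ell_0^2,-\ell_1^2,-\ell_2^2,-\ell_2^2)$. In other words, $R=r\diag(\gamma,\gamma_1,\gamma_2,\gamma_2)$. We impose
\[
\mu_1+2\mu_2=3,\qquad\mu_0\gamma-\mu_1\gamma_1-2\mu_2\gamma_2=0;
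\]
the second equation gives $\Psi_2=0$. At $r=0$ both hold for $(h,\gamma)=(2,\gamma_0)$. The Jacobian in $(h,\gamma)$ is triangular there, with diagonal entries $\frac12$ and $2$. The implicit function theorem gives a solution $(h,\gamma)=(2,\gamma_0)+O(r)$. The corresponding state lies in $\mathcal N$, equals $V_*+O(r)$, and has $R=rR_0+O(r^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH3}]
Fix a small $r$ and the state \eqref{Vr}. By a \emph{symmetry} we mean a composition of spatial rotations, gauge transformations, and the duality
\[
(\al^0,\al^1,\al^2,\al^3)\mapsto(\al^2,\al^3,\al^1,\al^0),
\]
which sends $(F,G,M)$ to $(G,-F,M)$. Symmetries map trees to trees, fields to fields, and Born-Infeld states to Born-Infeld states with the same $e$ and $\rho$. The four states
\[
\begin{aligned}
V^{\rm el}_\pm&=\big((\mp y\,dt,\ dx^1,\ dx^2,\ \pm z\,dx^3),\ \diag(\mu_0,-\mu_1,-\mu_2,-\mu_2)\big),\\
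V^{\rm mag}_\pm&=\big((\pm z\,dx^3,\ dx^1,\ dx^2,\ \mp y\,dt),\ \diag(\mu_0,-\mu_2,-\mu_1,-\mu_2)\big)
\end{aligned}
\]
are images of \eqref{Vr} under symmetries. Indeed, up to gauge, $V_+^{\rm mag}$ is obtained by a cyclic permutation of the axes followed by the duality, and the signs are changed by applying the duality twice.

The differences $V^{\rm el}_\pm-V^{\rm mag}_\pm$ lie in $\Lambda_{z\,dx^3+y\,dt}$. The two midpoints differ by an element of $\Lambda_{z\,dx^3-y\,dt}$. So these four states are the leaves of a tree with root
\[
\big((0,dx^1,dx^2,0),\ \overline M\big),\qquad\overline M=\diag\Big(\mu_0,-\frac{\mu_1+\mu_2}2,-\frac{\mu_1+\mu_2}2,-\mu_2\Big).
\]
The four gauge images $((0,\pm dx^1,\pm dx^2,0),\overline M)$ of this root are in turn the leaves of a tree with root $(0,\overline M)$. Finally, the three images of $(0,\overline M)$ under cyclic permutations of the axes differ by elements of $\Lambda_{dt}$. Since $\mu_1+2\mu_2=3$, their average is
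\[
V_{\rm dust}=\big(0,\ \diag(\mu_0,-1,-1,-1)\big).
\]
We have shown that $V_{\rm dust}$ is the root of a tree whose leaves lie in finitely many symmetric images of $\mathcal U_r$.

Let $\mathcal O=(0,T)\times\Omega$. By Lemmas \ref{lam} and \ref{iter}, there is a field $V_{\rm dust}+(d\phi,M')$, with $\phi$ and $M'$ vanishing outside $\mathcal O$, whose values are a.e.\ on $\mathcal O$ Born-Infeld states satisfying \eqref{close}. Define
\[
V(t,x):=\big(0,\ \eta+(\mu_0-1)\mathbf 1_\Omega(x)\,\partial_t\otimes\partial_t\big)+\sum_{j\in\mathbb Z}(d\phi,M')(t-jT,x).
\]
The tensor $\mathbf 1_\Omega(x)\,\partial_t\otimes\partial_t$ is divergence-free, so $V$ is a $T$-periodic field. Almost everywhere outside $\R\times\Omega$ it equals the vacuum $(0,\eta)$. Almost everywhere inside, its values are Born-Infeld states satisfying \eqref{close}. The corresponding $Z$ is the required conservative solution.
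\end{proof}

\begin{rem}[Final remarks]
For $\delta<1$, the solutions of Theorem \ref{TH3} are not stationary. Indeed, a stationary solution in $L^2$ has $\int(E\cdot D+H\cdot B)=0$, and the integrand equals $(|Z|^2+2|P|^2)/h$. Lorentz transformations produce breathers moving at any speed less than one, with the same bound on $\rho$. It remains open whether condition (i) of Theorem \ref{TH1} can fail for a solution satisfying \eqref{Stab}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AM} M. A. Alejo and C. Mu\~noz, \emph{Almost sharp nonlinear scattering in one-dimensional Born-Infeld equations arising in nonlinear electrodynamics}, Proc. Amer. Math. Soc. 146 (2018), 2225--2237.

\bibitem{BI} M. Born and L. Infeld, \emph{Foundations of the new field theory}, Proc. Roy. Soc. A 144 (1934), 425--451.

\bibitem{Brendle} S. Brendle, \emph{Hypersurfaces in Minkowski space with vanishing mean curvature}, Comm. Pure Appl. Math. 55 (2002), 1249--1279.

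\bibitem{Bre} Y. Brenier, \emph{Hydrodynamic structure of the augmented Born-Infeld equations}, Arch. Ration. Mech. Anal. 172 (2004), 65--91.

\bibitem{Chae} D. Chae and H. Huh, \emph{Global existence for small initial data in the Born-Infeld equations}, J. Math. Phys. 44 (2003), 6132--6139.

\bibitem{Col} S. Coleman, \emph{There are no classical glueballs}, Comm. Math. Phys. 55 (1977), 113--116.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. 170 (2009), 1417--1436.

\bibitem{Dil} R. P. Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann. of Math. 51 (1950), 161--166.

\bibitem{FLS} D. Faraco, S. Lindberg and L. Sz\'ekelyhidi Jr., \emph{Bounded solutions of ideal MHD with compact support in space-time}, Arch. Ration. Mech. Anal. 239 (2021), 51--93.

\bibitem{GS} R. T. Glassey and W. A. Strauss, \emph{Decay of classical Yang-Mills fields}, Comm. Math. Phys. 65 (1979), 1--13.

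\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Nondispersive radial solutions to energy supercritical non-linear wave equations, with applications}, Amer. J. Math. 133 (2011), 1029--1065.

\bibitem{Kie} M. K.-H. Kiessling, \emph{Some uniqueness results for stationary solutions to the Maxwell-Born-Infeld field equations and their physical consequences}, Phys. Lett. A 375 (2011), 3925--3930.

\bibitem{Kir} B. Kirchheim, \emph{Rigidity and geometry of microstructures}, Lecture Note 16, Max Planck Institute for Mathematics in the Sciences, Leipzig, 2003.

\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, \emph{Nonexistence of small, odd breathers for a class of nonlinear wave equations}, Lett. Math. Phys. 107 (2017), 921--931.

\bibitem{Lindblad} H. Lindblad, \emph{A remark on global existence for small initial data of the minimal surface equation in Minkowskian space time}, Proc. Amer. Math. Soc. 132 (2004), 1095--1102.

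\bibitem{MPP} N. Manojlovic, V. Perlick and R. Potting, \emph{Standing wave solutions in Born-Infeld theory}, arXiv:2006.09053.

\bibitem{MS} C. S. Morawetz and W. A. Strauss, \emph{Decay and scattering of solutions of a nonlinear relativistic wave equation}, Comm. Pure Appl. Math. 25 (1972), 1--31.

\bibitem{MP} S. M\"uller and M. Palombaro, \emph{On a differential inclusion related to the Born-Infeld equations}, SIAM J. Math. Anal. 46 (2014), 2385--2403.

\bibitem{MSv} S. M\"uller and V. \v{S}ver\'ak, \emph{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. 157 (2003), 715--742.

\bibitem{Nak} K. Nakanishi, \emph{Energy scattering for nonlinear Klein-Gordon and Schr\"odinger equations in spatial dimensions 1 and 2}, J. Funct. Anal. 169 (1999), 201--225.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

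\bibitem{Speck} J. Speck, \emph{The nonlinear stability of the trivial solution to the Maxwell-Born-Infeld system}, J. Math. Phys. 53 (2012), 083703.

\bibitem{Yang} Y. Yang, \emph{Classical solutions in the Born-Infeld theory}, Proc. Roy. Soc. A 456 (2000), 615--640.

\end{thebibliography}
\end{document}
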